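# A short proof that rational area-preserving surface homeomorphisms have unbounded periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prasad and, independently, Guihéneuf–Le Calvez–Passeggi proved the following. An area-preserving homeomorphism of a surface of genus at least two, isotopic to the identity and with rational rotation direction, is either the identity or has periodic points of unbounded minimal period. We give a short proof from three standard theorems of Brouwer theory. It uses no Floer homology and no horseshoe theorem, and the same argument covers the Hamiltonian case.

## 1. Introduction

Surfaces are connected and oriented. Let $\Sigma$ be a compact surface of genus at least $2$, possibly with boundary. Let $(f_t)$ be an isotopy from the identity to a homeomorphism $f$, and write $I(z)$ for the trajectory $t\mapsto f_t(z)$. The *rotation vector* $\rho\in H_1(\Sigma;\mathbb R)$ of an $f$-invariant Borel probability measure $\mu$ is defined by
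$$\langle [v],\rho\rangle=\int_\Sigma \big(\text{increment of } v \text{ along } I(z)\big)\,d\mu(z)$$
for continuous $v:\Sigma\to\mathbb R/\mathbb Z$. It does not depend on the isotopy.

**Theorem.** *Suppose that $\mu$ has full support, that $\rho$ is a real multiple of a rational class (possibly zero), and that $f\neq\mathrm{id}$. Then every sufficiently large prime is the minimal period of a periodic point of $f$.*

Taking $\mu$ to be the normalized area gives the main theorem (Theorem A) of [Pr].

### Previous proofs

The case $\rho=0$ is due to Franks–Handel [FH] for diffeomorphisms and to Le Calvez [LC2] for homeomorphisms. I know of two proofs of unboundedness of the periods in general.

* Prasad [Pr] quotes [LC2] when $\rho=0$. Otherwise he obtains a non-contractible periodic point from the non-vanishing of periodic Floer homology [CPZ], which rests on Seiberg–Witten theory. He then quotes [LC3] to pass from that point to unbounded periods.
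* Guihéneuf, Le Calvez and Passeggi [GLP] treat all measures of full support in a 44-page paper. They use transverse foliations, the forcing and horseshoe theory of Le Calvez–Tal [LT1, LT2], the main theorem of Lellouch's thesis, Atkinson's theorem, prime ends and the Poincaré–Birkhoff theorem.

Both papers contain refinements that are not reproved here: an explicit period bound in [Pr], and approximation of rotation vectors in [GLP].

### What is new

The contribution is the proof. Besides textbook topology, hyperbolic geometry and ergodic theory, it uses only the following three results.

**(A) Brouwer's lemma** [Fr, Prop. 1.3]. *Let $g$ be an orientation-preserving homeomorphism of the plane. If a path-connected set $D$ satisfies $gD\cap D=\emptyset$ and $g^mD\cap D\ne\emptyset$ for some $m\geq2$, then $g$ has a fixed point.*

The usual statement is for open discs. To reduce to it, thicken an arc in $D$ joining a point to its $m$-th iterate.

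**(B) The Poincaré–Birkhoff theorem, in the form of Guillou and Sauzet** [Gu]. *Suppose a homeomorphism of the open annulus, isotopic to the identity, has a fixed-point-free lift $g$ to the plane. Then either some essential simple closed curve is disjoint from its image, or some properly embedded line joining the two ends lifts to a Brouwer line of $g$.*

A Brouwer line is a properly embedded line such that $g$ maps one of its closed sides into the interior of that side.

**(C) Transverse foliations** ([LC1], with [BCL, §1.3]). *If $\Sigma$ is closed, the isotopy can be chosen with the following property. Let $X$ be the set of points fixed by every $f_t$. There is an oriented topological foliation of $\Sigma\setminus X$ such that each trajectory in $\Sigma\setminus X$ is homotopic there, with fixed endpoints, to a transverse path, that is, one that locally crosses the leaves from right to left.*

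Result (C) is deep, but it holds for every homeomorphism isotopic to the identity and produces no periodic points. Both earlier proofs also rest on [LC1]: [GLP] directly, and [Pr] through [LC2]. We use it once, to find a single curve, and then discard the foliation.

### Idea and credit

Consider an area-preserving flow without closed orbits. An orbit that returns very near its starting point closes up to a loop with tiny nonzero flux, which is impossible when the fluxes form a discrete group. We show that if $f$ lacks the required periodic points, then its typical orbits, straightened to geodesics, do not cross. The argument for flows then applies.

Several ingredients have antecedents.

* Closing up a leaf appears in [LC1], and working with the translates of one Brouwer line appears in [LC3].
* The Poincaré–Birkhoff theorem is applied in annular covers in [LC3] and [GLP].
* Geodesics are attached to typical orbits in [GGL], where their crossings are analysed by forcing theory.
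* Lemma 3 is a version of the Le Calvez–Tal theorem on self-crossing trajectories, and its induction is their basic forcing step.

The main simplifications are the deduction of Lemma 3 directly from (A), by joining two regions along the boundary in the spirit of [Ha], and the short arguments of Lemma 4 and §5.

### Standing assumptions

Collapse each boundary circle to a point. The isotopy and the measure descend, the new rotation vector is the image of $\rho$, and the new points are fixed. So we may assume that $\Sigma$ is closed, and we use the isotopy given by (C).

The hypothesis on $\rho$ implies that
$$\Lambda=\{\langle a,\rho\rangle : a\in H^1(\Sigma;\mathbb Z)\}$$
is a discrete subgroup of $\mathbb R$. **We assume, for a contradiction, that infinitely many primes are not minimal periods.**

On a covering space of an open set preserved by the isotopy, $F$ denotes the time-one map of the lifted isotopy and $\mu$ the lifted measure. The map $F$ commutes with deck transformations. A Borel set is *wandering* if its images under the powers of $F$ are pairwise disjoint.

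## 2. A one-way curve

**Lemma 1.** *There are a connected open set $M\subset\Sigma$ of finite topological type, with $\partial M\subset X$, and an oriented non-separating curve $\phi\subset M$, either simple closed or a properly embedded line, with the following property. If $L$ is the closed left side of a lift of $\phi$ to the universal cover $\widetilde M$, then $F(L)\subsetneq L$.*

*Proof.* Since $f\ne\mathrm{id}$, we can choose a component $W$ of $\Sigma\setminus X$. Its universal cover $\widetilde W$ is a plane. By Poincaré–Bendixson theory, each lifted leaf is a proper line, which a transverse path meets at most once. We first find a simple closed curve or proper line $\phi\subset W$ such that:

$(*)$ For $z$ in a dense subset of $W$, the lifts of $I(z)$ to $\widetilde W$ have nonnegative intersection number with all lifts of $\phi$. For some such $z$, one of these numbers is positive.

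If some leaf is closed or properly embedded in $W$, it satisfies $(*)$. Otherwise a leaf $\ell$ accumulates at a point $z_0\in W$, and we close it up.

The set of pairs of points joined by a transverse path is open, since paths can be modified near their ends. By Poincaré recurrence there are $z$ and $n\geq2$ with $z$ and $f^nz$ both close to $z_0$. Joining $z_0,fz,\dots,f^{n-1}z,z_0$ gives a transverse loop $\Gamma$. Choose a compact flow box $O$ centred at $z_0$, with vertical leaves, whose horizontal axis $h$ lies in $\Gamma$. Let $K\subset W$ be the compact set of points whose trajectory meets $\Gamma\cup O$.

We claim that there is a segment $h'\subset h$ around $z_0$ such that, for all $z\in K$ with $z,fz\notin h$, the path $I(z)$ is homotopic to a transverse path avoiding $h'$. By compactness it suffices to treat $z$ near a given $z_1\in K$. Take a transverse path for $z_1$, and push it slightly along the leaves so that its interior misses $z_0$. For nearby $z$, modify it only near its ends. At an end equal to $z_0$, let the new path run horizontally between its endpoint and a fixed distance from $z_0$. These paths all avoid a fixed neighbourhood of $z_0$ in $h$, which proves the claim.

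Take $h'$ small. Let $\sigma\subset\ell$ join two consecutive intersections of $\ell$ with $h'$. Close $\sigma$ by a segment of $h'$ to obtain a simple closed curve $\phi$, oriented like $\sigma$. We check $(*)$ for $z$ with $z,fz\notin h\cup\phi$.

* If $z\in K$, the path given by the claim crosses $\phi$ only in $\sigma$, and only positively. If $z$ is close to an end of $\sigma$ and just to its right, the initial horizontal segment does cross $\sigma$.
* If $z\notin K$, a lift $\alpha$ of $I(z)$ misses all lifts of $\Gamma$. Suppose it meets a lift $\tilde\sigma$ of $\sigma$, contained in a leaf $\tilde\ell$. Lifts of $\Gamma$ through the ends of $\tilde\sigma$ are proper lines crossing $\tilde\ell$ exactly once, so they separate $\alpha$ from $\tilde\ell\setminus\tilde\sigma$. Hence $\alpha$ has the same intersection number with $\tilde\sigma$ as with $\tilde\ell$, and this is nonnegative.

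This proves $(*)$.

If $\phi$ is closed, put $M=\Sigma$. Otherwise the two ends of $\phi$ accumulate on two compact connected subsets of $X$. Remove these from $\Sigma$, and let $M$ be the component containing $W$. By Alexander duality $H_1(M)$ is finitely generated, so $M$ has finite type.

Trajectories outside $W$ miss $\phi$. For trajectories in $W$, intersection numbers in $M$ or $\widetilde M$ are sums of those in $\widetilde W$. If $\phi$ separated $M$, then $(*)$ and continuity would show that $f$ maps its closed left side strictly into itself. This is impossible for a finite invariant measure of full support. So $\phi$ is non-separating, its lifts are proper lines, and in $\widetilde M$ the same reasoning gives $F(L)\subsetneq L$. ∎

The set $F^{-1}(L)\setminus L$ is wandering. It has nonempty interior, hence positive measure.

## 3. Flux

Since $\phi$ does not separate, $M$ is not a disc. We define a surface $N$ with $\chi(N)<0$ as follows.

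* If $\chi(M)<0$, put $N=M$.
* If $M$ is an annulus, put $N=\Sigma\setminus\{p\}$ with $p\in\partial M$. If the core of $M$ bounds a disc in $\Sigma$, choose $p$ in that disc. Then $\pi_1(M)$ injects into $\pi_1(N)$.

Give $N$ a complete hyperbolic metric of finite area, unrelated to $\mu$. When $N=M$, choose it so that $\phi$ is a geodesic. Write $N=\mathbb D/G$, where $\mathbb D$ is the Poincaré disc.

The map $F$ extends to $\overline{\mathbb D}$ by the identity on $S^1$. Indeed, a lifted trajectory either has uniformly bounded hyperbolic diameter or lies in one of a family of disjoint horoballs at the cusps. So its Euclidean diameter tends to $0$ as its starting point approaches $S^1$.

Our standing assumption gives:

**(H)** *For every $T\in G\setminus\{1\}$ there are arbitrarily large $q$ such that $T^{-1}F^q$ has no fixed point in $\mathbb D$.*

Indeed, let $q$ be a prime that is not a minimal period. If $F^qz=Tz$, then $z$ projects to a fixed point. So $Fz=Uz$ for some $U\in G$, and $T=U^q$. For a given $T$ this is possible for only finitely many $q$.

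A *side* of $T\ne1$ is a component $J$ of $S^1\setminus\operatorname{Fix}T$. Attaching a collar $J\times[0,1)$ to $\mathbb D\cup J$ gives a plane $\Pi$. Extend $T$ to the collar as a product, and $F$ as the identity. Then $\Pi/T$ is an open annulus, and $T^{-p}F^q$ has no fixed point in the collar when $p\neq0$. We will apply (A) and (B) in $\Pi$.

Let $A_T=\mathbb D/T$. Let $u$ be a bounded Borel function on this annulus, equal to $0$ near one end and to $1$ near the other. The *flux* of $T$ is
$$\Phi(T)=\Big|\int_{A_T}(u\circ F-u)\,d\mu\Big|.$$
The integrand has compact support. The value does not depend on $u$, because two choices differ by a compactly supported function, up to replacing $u$ by $1-u$. Moreover
$$\Phi(T)\in\Lambda. \tag{1}$$
To see this, take $u$ continuous and sum it modulo $1$ over the fibres of $A_T\to N$. This gives a continuous, compactly supported map $v:N\to\mathbb R/\mathbb Z$. Extend it by zero to $\Sigma$. The integral above is then $\langle[v],\rho\rangle$.

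**Lemma 2.** *Let $E\subset\mathbb D$ be a Borel set invariant under $F$ and under some $T\in G\setminus\{1\}$. Suppose that $\mu(E/T)<\infty$ and that $E$ contains a wandering set of positive measure. Then $\Phi(T)\neq0$.*

*Proof.* Let $\Omega\subset E$ be wandering, of positive measure, and relatively compact in $\mathbb D$. Birkhoff's theorem in $E/T$ gives a point $z$, a constant $c$ and times $0<n_1<n_2<\cdots$ with
$$F^{n_j}z\in T^{k_j}\Omega,\qquad n_j\le cj.$$
The integers $k_j$ are distinct because $\Omega$ is wandering. So, after replacing $T$ by $T^{-1}$ if necessary, $k_j\geq j/3$ for infinitely many $j$.

By (H), choose $q>3c$ such that $g=T^{-1}F^q$ has no fixed point in $\Pi$. Put $m_j=\lceil n_j/q\rceil$ and $K=\bigcup_{0\le r<q}F^r\overline\Omega$. Then $g^{m_j}z\in T^{k_j-m_j}K$, and $k_j-m_j\to+\infty$ along a subsequence. On the collar, in contrast, $g^m=T^{-m}$.

Suitable $T$-translates of these two kinds of $g$-orbit therefore cross, in opposite directions, any lift of a line joining the ends of $\Pi/T$. So no such lift is a Brouwer line.

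By (B), some essential simple closed curve in $\Pi/T$ is disjoint from its image under $F^q$. It avoids the collar, which $F^q$ fixes pointwise, so it lies in $A_T$. Let $u$ be the indicator function of one of its sides. Then $u\circ F^q-u$ does not change sign and is nonzero on an open set. Hence
$$q\,\Phi(T)=\Big|\int(u\circ F^q-u)\,d\mu\Big|>0.\qquad∎$$

**The surface $M$ is not an annulus.** If it were, $E=\widetilde M$ would be a component of the preimage of $M$ in $\mathbb D$, with stabilizer $\langle T\rangle$. By Lemma 1 it would satisfy the hypotheses of Lemma 2. Let $u$ be the indicator function of one side of the core of $E/T\subset A_T$. Trajectories outside $E/T$ miss this core, so $u\circ F-u$ vanishes outside $E/T$. Since $E/T$ is invariant and has finite measure, $\Phi(T)=0$, a contradiction.

From now on $N=M$ and $\phi$ is a geodesic.

## 4. Typical orbits do not cross

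Call the lifts of $\phi$ *walls*. They form a locally finite family of disjoint geodesics. Each wall cuts $\overline{\mathbb D}$ into two closed half-discs: an *attracting* one $L$, with $FL\subset L$, and a *repelling* one $R$, with $R\subset FR$. These inclusions give:

**(D)** *If two repelling half-discs are disjoint, any iterate of one is disjoint from any iterate of the other. The same holds for two attracting half-discs. If $R$ is repelling, $L$ is attracting and $R\cap L=\emptyset$, then $F^aR\cap F^bL=\emptyset$ for $a\le b$.*

A pair $(\xi,\eta)$ of distinct points of $S^1$ is *admissible* if there are arbitrarily small half-discs, $R\ni\xi$ repelling and $L\ni\eta$ attracting, such that $F^nR\cap L\neq\emptyset$ for some $n\geq1$. Two pairs are *linked* if the geodesics they span cross transversally.

**Lemma 3.** *An admissible pair is not linked with any of its $G$-translates.*

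*Proof.* Suppose $(\xi,\eta)$ is admissible and linked with $(T\xi,T\eta)$. Then $\xi$ and $\eta$ lie on the same side $J$ of $T$. Replacing $T$ by $T^{-1}$ if necessary, identify $J$ with $\mathbb R$ so that $T(s)=s+1$ and $\xi<\eta$. Being linked means that $\xi+1<\eta$.

Choose $R,L,n$ as in the definition. Take $R$ and $L$ so small that they lie in $\mathbb D\cup J$, the sets $T^kR$ are pairwise disjoint, and $L$ misses $TR$ and $TL$. We claim that
$$F^{(k+1)n}R\cap T^kL\neq\emptyset\qquad(k\geq0). \tag{2}$$
This holds for $k=0$. If it holds for $k-1$, then the sets
$$F^{kn}R\cup T^{k-1}L\qquad\text{and}\qquad T^kR\cup F^{-n}T^kL$$
are path-connected. They contain the linked pairs $(\xi,\eta+k-1)$ and $(\xi+k,\eta+k)$, so they meet. By (D), the only possibility is that $F^{kn}R$ meets $F^{-n}T^kL$. This proves (2).

Let $D_0=R\cup[\xi,\eta]\cup L$, and choose $p\geq1$ with $T^{-p}D_0\cap D_0=\emptyset$. For any $q>pn$, put
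$$g=T^{-p}F^q,\qquad D=R\cup[\xi,\eta]\cup F^qL.$$
The set $D$ is path-connected. Both $D$ and $F^qD$ lie in $F^qD_0$, so $gD\cap D=\emptyset$. For large $m$ we have $q(m-1)\geq(pm+1)n$, so (2) shows that $g^mR$ meets $F^qL$. Thus $g^mD\cap D\neq\emptyset$.

By (A), $g$ has a fixed point in $\Pi$, necessarily in $\mathbb D$. As $q>pn$ was arbitrary, this contradicts (H) for $T^p$. ∎

### Endpoints of orbits

Let $Z$ be the set of $z\in\mathbb D$ such that $F^nz$ leaves every compact set as $n\to\pm\infty$. For $z\in Z$ the limits
$$z^\pm=\lim_{n\to\pm\infty}F^nz\in S^1$$
exist. Indeed, the Euclidean steps of the orbit tend to $0$, so each limit set is connected. Every open arc of $S^1$ contains both ends of some wall. So a limit set larger than a point would make the orbit leave an attracting half-disc, which is impossible.

When $z^-\neq z^+$, let $\gamma_z$ be the geodesic from $z^-$ to $z^+$.

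The orbit of $z$ *crosses* a wall at time $n$ if $F^nz\in F^{-1}L\setminus L$. It crosses each wall at most once. Let $Y$ be the set of points whose orbits cross walls at arbitrarily large positive and negative times. By Poincaré recurrence in $M$, almost every orbit that crosses a wall lies in $Y$.

Two walls crossed by one orbit have nested attracting half-discs, since the orbit starts outside both and ends inside both. For $x\in Y$, local finiteness then shows that the attracting half-discs entered by $x$ shrink to a point as $n\to+\infty$. Likewise the repelling ones shrink to a point as $n\to-\infty$. Hence $Y\subset Z$, and *the pair $(x^-,x^+)$ is admissible whenever $x\in Y$ and $x^-\ne x^+$.*

Call $z\in Z$ *typical* if $z^-\ne z^+$ and there are $T_k\in G$, called *returns* of $z$, such that:

* $T_k^{-1}z^\pm\to z^\pm$;
* $T_k\to z^+$ locally uniformly on $\overline{\mathbb D}\setminus\{z^-\}$;
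* $T_k^{-1}\to z^-$ locally uniformly on $\overline{\mathbb D}\setminus\{z^+\}$.

This property is invariant under $F$ and $G$.

*Almost every $z\in Z$ with $z^-\neq z^+$ is typical.* To see this, apply Poincaré recurrence in $M$ to the measurable map $z\mapsto(z,z^-,z^+)$, taken modulo $G$. For almost every $z$ we get $n_k\to+\infty$ and $T_k\in G$ with
$$T_k^{-1}(F^{n_k}z,z^-,z^+)\to(z,z^-,z^+).$$
In particular $T_kz\to z^+$. By the convergence property of Möbius maps, along a subsequence there is $\zeta\in S^1$ such that $T_k\to z^+$ away from $\zeta$ and $T_k^{-1}\to\zeta$ away from $z^+$, locally uniformly. Evaluating at $z^-$ gives $\zeta=z^-$.

**Lemma 4.** *If $x\in Y$ and $y\in Z$ are typical, then $\gamma_x$ and $\gamma_y$ do not cross transversally.*

*Proof.* Suppose they do, and let $U_k$ be returns of $y$. Since $U_k^{-1}y^\pm\to y^\pm$, for large $k$ the geodesic $U_k\gamma_x$ crosses $\gamma_y$ in the same direction as $\gamma_x$ does. Also $U_kx^\pm\to y^+$. So we can choose $U,V$ among the $U_k$ such that the points
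$$y^-,\quad x^-,\quad Ux^-,\quad Vx^-,\quad y^+,\quad Vx^+,\quad Ux^+,\quad x^+$$
are distinct and occur in this order around the circle.

We show that $(x^-,Vx^+)$ is admissible. Take arbitrarily small $R\ni x^-$ and $L\ni x^+$ with $F^nR\cap L\neq\emptyset$, such that $R,L,VR,VL$ are pairwise disjoint. Choose an arc $\beta\subset F^nR\cup L$ from $x^-$ to $x^+$ with interior in $\mathbb D$.

Some iterate $F^jy$ lies on the same side of $\beta$ as $y^-$. So $F^{j+m}y$ lies on the same side of $F^m\beta$ as $y^-$. For large $m\geq n$, it also lies on the same side of $V\beta$ as $y^+$. These two sides would be disjoint if $F^m\beta$ and $V\beta$ were disjoint. Therefore
$$(F^{m+n}R\cup F^mL)\cap(F^nVR\cup VL)\neq\emptyset.$$
By (D), $F^{m+n}R$ meets $VL$. So $(x^-,Vx^+)$ is admissible.

This pair is linked with $(Ux^-,Ux^+)$. Let $T_k$ be returns of $x$. Since $V^{-1}x^-\neq x^+$, we have
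$$UT_k^{-1}V^{-1}(x^-,Vx^+)\longrightarrow(Ux^-,Ux^+).$$
So $(x^-,Vx^+)$ is linked with one of its translates, contradicting Lemma 3. ∎

## 5. Arbitrarily small flux

Fix $\xi\in S^1$. Its stabilizer $G_\xi$ is trivial or infinite cyclic. The set $\{z\in Z:z^+=\xi\}$ is disjoint from its translates under $G\setminus G_\xi$, so its quotient by $G_\xi$ injects into $M$. The same holds for $z^-$. Thus, for either sign,
$$\mu\big(\{z\in Z:z^\pm=\xi\}/G_\xi\big)<\infty. \tag{3}$$

The next lemma says that the flux counts, with signs, the orbits that cross the axis.

**Lemma 5.** *Let $T$ be hyperbolic, with sides $J_0,J_1$. For $i\neq j$, let $m_{ij}$ be the measure of a Borel fundamental domain for the action of $\langle F,T\rangle$ on $\{z\in Z:z^-\in J_i,\ z^+\in J_j\}$. Then $m_{01}$ and $m_{10}$ are finite, and $\Phi(T)=|m_{01}-m_{10}|$.*

*Proof.* Work in $A_T$, which the axis of $T$ cuts into two halves. Let $u$ be the indicator function of the half facing $J_1$. The function $w=u\circ F-u$ vanishes outside a compact set $K$.

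Consider the points of $K$ that return to $K$ infinitely often in both time directions. On this set the first return map $r$ is a measure-preserving bijection, and $w=u\circ r-u$. So these points contribute zero to $\int w\,d\mu$.

Every other orbit meeting $K$ has a first or a last visit. So there is a Borel set $C\subset K$ consisting of exactly one point from each such orbit. For any Borel set $K'$ of finite measure,
$$\sum_{n\in\mathbb Z}\mu(C\cap F^{-n}K')\le\mu(K')<\infty.$$
Hence almost every orbit through $C$ visits $K'$ only finitely often.

Apply this to compact sets, and to the invariant sets $\{z^\pm\in\operatorname{Fix}T\}/T$. The latter have finite measure by (3), since $\langle T\rangle$ has finite index in the stabilizers of its fixed points. It follows that almost every orbit through $C$ lifts to an orbit in $Z$ with $z^-\in J_i$ and $z^+\in J_j$ for some $i,j$. The sum of $w$ along this orbit is $j-i$.

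Conversely, every orbit with $i\ne j$ visits $K$ a finite, nonzero number of times, so it meets $C$. Integrating the orbit sums over $C$ proves the formula. ∎

**Lemma 6.** *For every $\xi\in S^1$, the sets $\{z\in Y:z^+=\xi\}$ and $\{z\in Y:z^-=\xi\}$ are null.*

*Proof.* Suppose one of them, $E$, has positive measure. It is $F$-invariant and is covered by the countably many sets $F^{-1}L\setminus L$. So it contains a wandering set of positive measure, and hence has infinite measure. By (3), $G_\xi=\langle T\rangle$ with $T\neq1$, and $\mu(E/T)<\infty$. Lemma 2 gives $\Phi(T)\neq0$.

If $T$ were parabolic, the cusp end of $A_T$ would have finite measure. We could then take $u$ integrable and get $\Phi(T)=0$. So $T$ is hyperbolic. By Lemma 5 there is a typical $y$ such that $\gamma_y$ crosses the axis of $T$.

Every $x\in E$ has $x^-\neq x^+$. Otherwise $\xi$ would be an endpoint of all the walls crossed by $x$, whereas distinct walls can share only a parabolic endpoint. So there is a typical $x\in E$.

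As $j$ tends to one of $\pm\infty$, the endpoints of $T^j\gamma_y$ converge to $\xi$ from opposite sides. So $T^j\gamma_y$ eventually crosses $\gamma_x$, contradicting Lemma 4. ∎

### End of the proof of the Theorem

Fix a wall $\phi_0$ with half-discs $R_0,L_0$, and let $B=F^{-1}L_0\setminus L_0$. This set has positive measure. Almost every $z\in B$ lies in $Y$, and then $z^-\in R_0$ and $z^+\in L_0$. By Lemma 6, we may remove a null set from $B$ and assume that every $z\in B$ has these properties:

* $z$ lies in $Y$ and is typical;
* neither $z^-$ nor $z^+$ is an endpoint of $\phi_0$ or a fixed point of a nontrivial element of $G$.

Then $\gamma_z$ crosses $\phi_0$ at a point $s(z)$. Let $\nu=s_*(\mu|_B)$. This is a nonzero measure on the line $\phi_0$, possibly not locally finite. By Lemma 4, $s(z)$ determines $\gamma_z$. So, by Lemma 6, $\nu$ has no atoms.

The endpoints of nondegenerate $\nu$-null intervals form a null set, since all but countably many of them lie outside the support of $\nu$. We can therefore choose $x\in B$ such that *every nondegenerate interval with endpoint $s(x)$ has positive $\nu$-measure.*

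Let $T=T_k$ be a return of $x$, with $k$ large. Since $x^-\notin L_0$, the sets $T_kL_0$ shrink to $x^+$, so $TL_0\cap R_0=\emptyset$. Thus $T$ is hyperbolic, and its axis crosses $\phi_0$ from $R_0$ to $L_0$. The geodesic $T^{-1}\gamma_x$ is close to $\gamma_x$. So it also crosses $\phi_0$ from $R_0$ to $L_0$, at a point $s_k$, and $s_k\to s(x)$.

The points $x^-$ and $x^+$ lie on different sides of $T$. Otherwise, ordering their common side in the direction of $T$, we would have
$$T^{-1}x^-<x^-<T^{-1}x^+<x^+,$$
contrary to Lemma 3. Say $x^-\in J_0$ and $x^+\in J_1$.

The geodesics $T^j\gamma_x$ are then disjoint and cut $\mathbb D$ into strips. Let $Q$ be the strip between $T^{-1}\gamma_x$ (excluded) and $\gamma_x$ (included). It meets $\phi_0$ in the nondegenerate half-open interval $I_k$ between $s_k$ and $s(x)$. Its two arcs at infinity lie in $J_0\setminus L_0$ and in $J_1\setminus R_0$.

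Let $y$ be typical, with $\gamma_y$ crossing the axis of $T$. By Lemma 4, exactly one $T$-translate of $y$ has its geodesic in $Q$. Since $L_0$ is attracting, the orbit of this translate must run from the arc in $J_0\setminus L_0$ to the arc in $J_1\setminus R_0$. Apart from a null set, it therefore meets $B$ exactly once, at a point of $s^{-1}(I_k)$.

Conversely, if $y\in s^{-1}(I_k)$, then $\gamma_y\subset Q$ by Lemma 4. As $\gamma_y$ crosses $\phi_0$, it runs from $J_0$ to $J_1$.

Thus $m_{10}=0$ and $m_{01}=\nu(I_k)$. By Lemma 5, (1) and the choice of $x$,
$$0<\nu(I_k)=\Phi(T_k)\in\Lambda.$$
In particular these measures are finite. Along a subsequence the intervals $I_k$ decrease to $\{s(x)\}$. Since $\nu$ has no atoms, $\nu(I_k)\to0$ along that subsequence. This contradicts the discreteness of $\Lambda$ and proves the Theorem. ∎
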